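\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{plain}
\newtheorem{theor}[defn]{Theorem}
\newtheorem{pro}[defn]{Proposition}
\newtheorem{lemma}[defn]{Lemma}
\newtheorem{coro}[defn]{Corollary}

\newcommand{\C}{\mathcal{CS}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Tm}{\mathcal{S}}
\newcommand{\Rel}{\mathit{Rel}}
\newcommand{\Sh}{\mathit{Sh}}
\newcommand{\A}{\mathfrak{A}}
\newcommand{\lp}{\textsf{LP}}
\newcommand{\folp}{\textsf{FOLP}}
\newcommand{\folpb}{\textsf{FOLPb}}
\newcommand{\fosf}{\textsf{FOS4}}
\newcommand{\LL}{\mathsf{L}}
\newcommand{\EA}{\mathsf{EA}}
\newcommand{\PA}{\mathsf{PA}}
\newcommand{\PRA}{\mathsf{PRA}}
\newcommand{\IS}{\mathsf{I}\Sigma_1}
\newcommand{\gen}{\mathsf{gen}}
\newcommand{\jb}{\mathsf{b}}
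\newcommand{\lc}[1]{#1{:}}
\newcommand{\fv}{\mathit{fv}}
\newcommand{\Prf}{\mathrm{Prf}}
\newcommand{\Pv}{\mathrm{Pr}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\chk}{\mathrm{chk}}
\newcommand{\fl}{\mathrm{fill}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\gn}[1]{\ulcorner #1\urcorner}
\newcommand{\nm}[1]{\underline{#1}}
\newcommand{\yl}{\triangleright}

\title{Arithmetical completeness for first-order logics of proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The propositional logic of proofs is complete for its arithmetical interpretation. For the first-order logic of proofs \folp, Artemov and Yavorskaya proved soundness in Peano arithmetic and showed that completeness is unattainable for their interpretations. We prove that \folp\ is complete for elementary arithmetic, with its standard proof predicate, when justification terms denote provably correct programs that enumerate proofs. This gives an exact provability semantics for first-order \textsf{S4} and for intuitionistic predicate logic. The theorem extends to theories containing any given true $\Pi_2$ sentence. It fails for $\PRA$, for every extension of $\IS$, and for decidable proof assertions. We also prove that \folpb, the logic of proofs with the Barcan Formula, is complete for proofs that use the $\omega$-rule.
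\end{abstract}

\section{Introduction}

The logic of proofs \lp\ has formulas $\lc{t}\varphi$, to be read `$t$ is a proof of $\varphi$'. Two theorems of Artemov \cite{Artemov01} explain its importance. The Realization Theorem embeds \textsf{S4}, and hence intuitionistic logic, into \lp. The Arithmetical Completeness Theorem says that \lp\ proves exactly the principles that hold of proofs in arithmetic. Together they give the Brouwer--Heyting--Kolmogorov reading of the connectives an exact classical meaning.

Only part of this has been carried over to quantifiers. Artemov and Yavorskaya \cite{AY11} introduced \folp, realized first-order \textsf{S4} in it, and gave three provability semantics in $\PA$ for which it is sound. They also showed that for none of the three is the set of valid formulas recursively enumerable. This continued a line of negative results: their own in \cite{AY01}, Vardanyan's theorem on quantified provability logic \cite{Vardanyan86}, and its extension to a wide class of theories \cite{VdJ06}. The completeness theorems proved since then concern possible world models and their one-world variants \cite{Fitting14,Ghari16,FS18,YP25}. In particular, Fitting and Salvatore \cite{FS18} added an explicit Barcan Formula to \folp\ and proved the resulting logic \folpb\ complete for constant domain models. They explain their new operation $\jb$ informally as an $\omega$-rule.

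In this paper we prove arithmetical completeness for both logics. Our main result, Theorem~\ref{main}, is that a formula is provable in \folp\ if and only if all its interpretations are provable in elementary arithmetic $\EA=\mathsf{I}\Delta_0+\exp$. Proofs are ordinary finite derivations, and the proof predicate is the standard one. A justification term denotes a program that enumerates derivations and whose conclusions are provably true. Thus we depart from \cite{AY11} in two main respects: the theory lacks $\Sigma_1$ induction, and proof assertions are $\Sigma_1$ rather than decidable. Section~\ref{limits} shows that neither change can be undone. Our second result, Theorem~\ref{omega}, is that \folpb\ is exactly the logic of proofs in $\PA$ with finitely nested applications of the $\omega$-rule. As in \cite{Artemov01}, constant specifications are finite and the operations on proofs are part of the interpretation. Our translation also ignores subscript variables that do not occur in the justified formula, so the theorems are stated for formulas without them.

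The obstacle to completeness is that \folp\ can say that a predicate is decidable, while some satisfiable sentences have no decidable model. We remove it by showing that $\EA$ cannot prove any particular satisfiable sentence to lack a decidable model (Proposition~\ref{computable}). A self-referential construction then turns such a model into a system of proofs.

Several ideas are borrowed. Defining proofs by self-reference from a syntactic countermodel is Artemov's method \cite{Artemov01}. For \lp, Yavorsky \cite{Yavorsky00} kept the proof predicate standard, and Iwata and Kurahashi \cite{IK19} used $\Sigma_1$ proof predicates. The requirement that a parametrized proof be provably correct follows \cite{AY11}. Our evidence structures are a form of Mkrtychev's models \cite{Mkrtychev97}, and our ladders are a form of Kripke's fulfilment \cite{Quinsey}.

\section{\folp\ and \folpb: Language and axiom systems}

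We follow the presentation in \cite{FS18}.

\begin{defn}[Language]
With $p$ a justification variable, $c$ a justification constant and $X$ a finite set of individual variables, terms and formulas are given by
\begin{align*}
t&::=p\mid c\mid t\cdot t\mid t+t\mid\ !t\mid \gen_x(t)\mid \jb(t),\\
\varphi&::=P(x_1,\dots,x_n)\mid\bot\mid\varphi\to\varphi\mid\forall x\varphi\mid \lc{t}_X\varphi .
\end{align*}
We put $\fv(\lc{t}_X\varphi)=X$. If $x\notin X$, substitution for $x$ leaves $\lc{t}_X\varphi$ unchanged, and every variable is free for $x$ in it. If $x\in X$, substitution acts on both $X$ and $\varphi$. In that case $y$ is free for $x$ provided $y$ is free for $x$ in $\varphi$, and $y\in\fv(\varphi)$ implies $y\in X$. The notation $Xy$ means $X\cup\{y\}$ with $y\notin X$, and an empty subscript is omitted.
\end{defn}

\begin{defn}[Axiom systems]
The rules of $\folpb_0$ are modus ponens and generalization, and its axioms are the following.
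\begin{center}
\begin{tabular}{ll}
\textbf{A1}& the axiom schemes of classical first-order logic\\
\textbf{A2}& $\lc{t}_{Xy}\varphi\to\lc{t}_X\varphi$, where $y\notin\fv(\varphi)$\\
\textbf{A3}& $\lc{t}_X\varphi\to\lc{t}_{Xy}\varphi$\\
\textbf{B1}& $\lc{t}_X\varphi\to\varphi$\\
\textbf{B2}& $\lc{t}_X(\varphi\to\psi)\to(\lc{t'}_X\varphi\to\lc{(t\cdot t')}_X\psi)$\\
\textbf{B3}& $\lc{t}_X\varphi\to\lc{(t+t')}_X\varphi$ and $\lc{t'}_X\varphi\to\lc{(t+t')}_X\varphi$\\
\textbf{B4}& $\lc{t}_X\varphi\to\lc{{!t}}_X\lc{t}_X\varphi$\\
\textbf{B5}& $\lc{t}_X\varphi\to\lc{\gen_x(t)}_X\forall x\varphi$, where $x\notin X$\\
\textbf{Bb}& $\forall y\,\lc{t}_{Xy}\varphi\to\lc{\jb(t)}_X\forall y\varphi$
\end{tabular}
\end{center}
Omitting $\jb$ and \textbf{Bb} gives $\folp_0$. We use $\LL$ for either logic. When $\LL$ is \folp, everything said about $\jb$ is to be ignored.
\end{defn}

By \textbf{A2} and \textbf{A3}, it makes no difference to the truth of $\lc{t}_X\varphi$ whether $X$ contains variables that are not free in $\varphi$. Our arithmetical translation will not record them.

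\begin{defn}[Reduced formulas]
A formula is \emph{reduced} if $X\subseteq\fv(\psi)$ for each of its subformulas $\lc{t}_X\psi$. The \emph{reduct} $\varphi^-$ is obtained by deleting the superfluous subscript variables, working from the inside out. A \emph{constant specification} $\C$ is a finite set of formulas $\lc{c}A$, where each $A$ is the reduct of an axiom. Adding $\C$ to the axioms of $\LL_0$ gives $\LL_\C$.
\end{defn}

\section{Arithmetical Semantics}

For background on arithmetic we refer to \cite{HP93}. Throughout, $T$ is an elementarily axiomatized extension of $\EA$.

\smallskip\noindent\textbf{Conventions and Notation.}
The arithmetical language has $0,1,+,\times,\le,=$ and the logical symbols $\bot,\to,\forall,\exists$. For each number $m$ we add a constant $\nm m$, its \emph{name}, with the defining axioms $\nm 0=0$ and $\nm{m+1}=\nm m+1$. Names are distinct from the usual numerals $\bar m$, which are built from $0,1,+,\times$. Besides the individual variables of $\LL$ there is an infinite stock of \emph{auxiliary} variables. A formula is \emph{plain} if it contains no names and only auxiliary variables. All formulas used to describe syntax are taken to be plain.

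We write $\gn{\alpha(\dot X)}$ for the G\"odel number of the result of replacing the free variables of $\alpha$ that lie in $X$ by the names of their values. We use $u\to v$, $\forall x\,u$ and $u[\nm m/x]$ for the evident operations on G\"odel numbers. If $M\models T$, a formula containing names of elements of $M$ has a G\"odel number in $M$. This coding is injective and respects the syntactic operations, and we often suppress it.

$\EA$ has an evaluation function $\val$ for terms. So Tarski's clauses give, for each $k$, a formula $\Tr_k(u)$ saying that $u$ is a formula of logical depth at most $k$ whose universal closure is true.

\begin{defn}[Derivations]
A derivation of \emph{level $0$} is an ordinary derivation in $T$, with modus ponens and generalization as its rules. A derivation of \emph{level $n+1$} may in addition use a formula $\forall x\alpha$ as a premise, provided every $\alpha[\nm m/x]$ has a derivation of level $n$. The formula $\Prf_n(y,u)$ says that $y$ is a derivation of $u$ of level $n$, and $\Pv_n(u)$ is $\exists y\,\Prf_n(y,u)$.
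\end{defn}

Thus $\Prf_0$ is the standard proof predicate, and level $n$ allows $n$ nested uses of the $\omega$-rule, as in \cite{Boolos93}. We use the following familiar facts, all provable in $T$.
\begin{itemize}
\item[(F1)] $\Prf_n$ implies $\Prf_{n+1}$. Each $\Pv_n$ is closed under modus ponens, generalization and substitution of names. Also $\forall m\,\Pv_n(u[\nm m/x])\to\Pv_{n+1}(\forall x\,u)$.
\item[(F2)] $\alpha\to\Pv_n(\gn{\alpha(\dot X)})$, where $X=\fv(\alpha)$ and $n$ is computable from $\alpha$. If $\alpha$ is $\Sigma_1$, then $n=0$.
\item[(F3)] $\Pv_0(\tau=\nm{\val(\tau)})$ for all closed terms $\tau$.
\end{itemize}
For general $\alpha$, (F2) is proved by induction on the negation normal form, using the last part of (F1) at universal quantifiers.

A term in $\lc{t}_{\{x\}}\varphi(x)$ may supply proofs for some values of $x$ and not for others. It should therefore denote a family of derivations.

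\begin{defn}[Proof objects]
For a plain formula $e(y,u)$, write $e\yl u$ for $\exists y\,e(y,u)$, and read this as `$u$ is a conclusion of $e$'. A \emph{proof object} is such a formula, together with a level $n$, for which $T$ proves:
\begin{itemize}
\item[(P1)] $e(y,u)\to\Prf_n(y,u)$;
\item[(P2)] $e\yl u\to e\yl u[\nm m/x]$, for all $u$, $m$ and $x$;
\item[(P3)] $e\yl u\to\Tr_k(u)$, for some fixed $k$.
\end{itemize}
If only (P1) and (P2) are required we speak of a \emph{pre-object}. An object is \emph{finitary} if $n=0$ and $e$ is $\Sigma_1$.
\end{defn}

A finitary object is a program that enumerates $T$-derivations and is certified by $T$ to have only true conclusions. Any derivation in $T$, together with its substitution instances, is an example. A program that verifies the true instances of an elementary predicate is another. By G\"odel's second theorem, a program that lists all derivations of a consistent $T$ is not one.

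Since formulas will occur inside proof assertions, quotation has to commute with substitution literally, and not just up to equivalence.

\begin{defn}[Proof assertions]
Let $\alpha$ be an arithmetical formula. Let $r_1,\dots,r_k$ list, from left to right, the occurrences in $\alpha$ of names and the free occurrences of variables from $X$. Let $s$ be the G\"odel number of the expression obtained by blanking these occurrences. Put
\[
[e]_X\alpha\ :=\ \exists v\,\bigl(v=\langle\bar s,r_1,\dots,r_k\rangle\wedge e\yl\fl(v)\bigr).
\]
Here $v$ is a fixed auxiliary variable, and $\langle\dots\rangle$ is a term built by iterating a pairing polynomial. The elementary function $\fl$ sends $\langle s,m_1,\dots,m_k\rangle$ to the formula obtained by writing $\nm{m_1},\dots,\nm{m_k}$ in the blanks of $s$. We write $\chk(e,u)$ for the elementary function sending $u=\gn\alpha$ to $\gn{[e]_\emptyset\alpha}$.
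\end{defn}

Clearly $T\vdash[e]_X\alpha\leftrightarrow e\yl\gn{\alpha(\dot X)}$. Also, for $x\in X$ we have the syntactic identity
\begin{equation}\label{names}
([e]_X\alpha)[\nm m/x]=[e]_{X\setminus\{x\}}(\alpha[\nm m/x]).
\end{equation}
One can read off $e$, $\alpha$ and $X\cap\fv(\alpha)$ from $[e]_X\alpha$.

\begin{defn}[Operation conditions]\label{specs}
Operations on proof objects are \emph{correct} if, for all objects $e$ and $f$, $T$ proves the universal closures of
\begin{align*}
e\yl(u\to v)\wedge f\yl u&\ \to\ (e\cdot f)\yl v, & e\yl u\vee f\yl u&\ \to\ (e+f)\yl u,\\
e\yl u&\ \to\ {!e}\yl\chk(e,u), & e\yl u&\ \to\ \gen_x(e)\yl\forall x\,u,\\
\forall m\,(e\yl u[\nm m/x])&\ \to\ \jb(e)\yl\forall x\,u.
\end{align*}
In the condition for $\gen_x$ the variable $x$ is fixed. In the condition for $\jb$ it is arbitrary.
\end{defn}

\begin{lemma}[Standard operations]\label{standard}
There are computable operations on pre-objects whose conclusions are, provably in $T$, exactly those demanded by Definition~\ref{specs}. They send proof objects to proof objects. Except for $\jb$, they preserve being finitary.
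\end{lemma}

\begin{proof}
Let $C(w)$ say that $w$ is one of the demanded conclusions. Except for $\jb$, this is $\Sigma_1$ when the arguments are. We claim that $T\vdash C(w)\to\Pv_n(w)$ for a suitable $n$, with $n=0$ in the finitary case. For $\cdot$, $+$, $\gen_x$ and $\jb$ this follows from (P1) and (F1). For $!$, the formula $\chk(e,u)$ is $\exists v(v=\tau\wedge e\yl\fl(v))$, where $\tau$ is a closed term with $\fl(\val(\tau))=u$. So the claim follows from (F3) and from (F2) applied to $e\yl\fl(v)$.

Take $C(u)\wedge\Prf_n(y,u)$ as the value of the operation. It satisfies (P1). It inherits (P2) from the arguments, except in the case of $!$, where all conclusions are closed. Condition (P3) is preserved by Tarski's clauses. For $!$, these show that $\chk(e,u)$, whose logical depth is independent of $u$, is true exactly when $e\yl u$.
\end{proof}

\begin{defn}[Interpretations]
An \emph{$\omega$-interpretation} $*$ over $T$ consists of correct computable operations on proof objects, an object for each justification variable and constant, and a plain formula $P^*$ with $n$ argument places for each $n$-ary predicate $P$. A \emph{finitary interpretation} is defined in the same way, using finitary objects only and omitting $\jb$. Each term $t$ then denotes an object $t^*$. The translation of formulas commutes with $\bot,\to,\forall$, and
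\[
P(\vec x)^*=P^*(\vec x),\qquad(\lc{t}_X\varphi)^*=[t^*]_X\varphi^*.
\]
An interpretation \emph{meets} $\C$ if $T$ proves the translation of every member of $\C$.
\end{defn}

Note that $\fv(\varphi^*)\subseteq\fv(\varphi)$ and that $(\varphi^-)^*=\varphi^*$.

\section{Soundness}

\begin{theor}[Soundness]\label{sound}
Let $*$ meet $\C$. If $\LL_\C\vdash\varphi$, then $T\vdash\varphi^*$. This holds for finitary interpretations of \folp\ and for $\omega$-interpretations of both logics.
\end{theor}

\begin{proof}
We first show by induction that if $y$ is free for $x$ in $\varphi$, then $y$ is free for $x$ in $\varphi^*$ and $(\varphi[y/x])^*=\varphi^*[y/x]$. The only case of interest is $\lc{t}_X\psi$ with $x\in X$. If $y$ is free in $\psi^*$, then $y\in X$. So the same positions are blanked before and after the substitution, and the only change is that $y$ replaces $x$ in the list $r_1,\dots,r_k$. This takes care of \textbf{A1}.

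The two sides of \textbf{A2} have the same translation. Axiom \textbf{A3} follows from (P2), and \textbf{B1} from (P3). The other axioms follow from the operation conditions, with (\ref{names}) used for \textbf{B4}. The rules preserve provability in $T$.
\end{proof}

Observe that (P3) was needed only for \textbf{B1}.

\section{Evidence Structures}\label{evidence}

Fix a constant specification $\C$ and a closed reduced formula $F$. In this section we reduce the unprovability of $F$ to the satisfiability of a single classical sentence.

For a nonempty set $\D$, a \emph{$\D$-formula} is the result of substituting elements of $\D$ for some free variables of a reduced formula. We do not list these elements in subscripts, since they can be recovered. The \emph{shape} of a $\D$-formula is obtained by replacing each occurrence of an element by a blank, and $s(\vec a)$ is the $\D$-formula with shape $s$ and entries $\vec a$. Call a variable \emph{new} if it occurs in neither $F$ nor $\C$. For new variables $\vec z$, the reduced formula $s(\vec z)$ is obtained by writing them in the blanks and adding each to the subscripts in whose scope it lies.

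\begin{defn}[Relevant formulas]
Let $\Tm$ be the finite set of subterms of terms in $F$ and $\C$. Consider the $\D$-formulas obtained from subformulas of $F$ and of members of $\C$, and let $\Sh$ be the finite set of their shapes. Let $\Rel(\D)$ be the set of all $\D$-formulas with shape in $\Sh$.
\end{defn}

The set $\Rel(\D)$ is closed under subformulas and under substituting elements for free variables.

\begin{defn}[Evidence structures]
An \emph{evidence structure} on $\D$ interprets the predicates in $F$ and $\C$ by relations on $\D$, and assigns a set $\E(t)\subseteq\Rel(\D)$ to each $t\in\Tm$. Truth of closed members of $\Rel(\D)$ is defined classically, with $\lc{t}\varphi$ true iff $\varphi\in\E(t)$. We require the following.
\begin{itemize}
\item[(E1)] The universal closure of each $\varphi\in\E(t)$ is true.
\item[(E2)] If $\varphi\in\E(t)$ and $a\in\D$, then $\varphi[a/x]\in\E(t)$.
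\item[(E3)] Each rule below holds whenever its conclusion concerns a term in $\Tm$ and a formula in $\Rel(\D)$.
\begin{itemize}
\item If $\varphi\to\psi\in\E(t)$ and $\varphi\in\E(t')$, then $\psi\in\E(t\cdot t')$.
\item If $\varphi\in\E(t)\cup\E(t')$, then $\varphi\in\E(t+t')$.
\item If $\varphi\in\E(t)$, then $\lc{t}\varphi\in\E(!t)$ and $\forall x\varphi\in\E(\gen_x(t))$.
\item If $\varphi[a/x]\in\E(t)$ for all $a\in\D$, then $\forall x\varphi\in\E(\jb(t))$.
\end{itemize}
\item[(E4)] If $\lc{c}A\in\C$, then $A\in\E(c)$.
\end{itemize}
\end{defn}

For $t\in\Tm$ and $s\in\Sh$, introduce a relation symbol $R_{t,s}$, with $R_{t,s}(\vec a)$ meaning $s(\vec a)\in\E(t)$. A member of $\Rel(\D)$ can now be read as a first-order formula. Each outermost subformula $\lc{t}_X\psi$ is replaced by $R_{t,s}(\vec r)$, where $\vec r$ lists the occurrences in $\psi$ of elements and the free occurrences of variables from $X$, and $s$ is what remains when they are blanked. Let $\theta_s(\vec z)$ be the first-order formula which says, in this way, that the universal closure of the $\D$-formula with shape $s$ and entries $\vec z$ is true.

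Written out shape by shape, (E1)--(E4) become finitely many first-order sentences without equality. For instance, (E1) becomes $\forall\vec z\,(R_{t,s}(\vec z)\to\theta_s(\vec z))$, and the first rule of (E3) becomes
\[
\forall\vec z\,\forall\vec w\,\bigl(R_{t,s_1\to s_2}(\vec z,\vec w)\wedge R_{t',s_1}(\vec z)\to R_{t\cdot t',s_2}(\vec w)\bigr).
\]
Let $\Theta_F$ be the conjunction of all these sentences with the negation of the first-order reading of $F$. Its models are the evidence structures in which $F$ is false.

\begin{pro}[Model existence]\label{existence}
If $\LL_\C\nvdash F$, then $\Theta_F$ is satisfiable.
\end{pro}

\begin{proof}
Otherwise the first-order reading of $F$ has a classical derivation from the sentences expressing (E1)--(E4). Rename the variables of the derivation so that all are new. Replace each atom $R_{t,s}(\vec z)$ by $\lc{t}_Zs(\vec z)$, where $Z$ is the set of variables in $\vec z$. Inside such a formula no new variable is quantified, and every new variable that occurs is in $Z$. So the replacement commutes with substitution and respects the conditions on variables, and we obtain a derivation in $\LL_0$. Its conclusion differs from $F$ only by a renaming of the variables bound by quantifiers that lie outside justification assertions. Hence it is equivalent to $F$ by \textbf{A1}.

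It remains to prove the premises in $\LL_\C$, and we may rename bound variables in the same way. The premise for (E1) follows from \textbf{B1} by generalizing the free variables of $s$, which are not in $Z$. For (E2), apply \textbf{A3} to add $x$ to the subscript, generalize on $x$, and instantiate with a new variable. The premises for (E3) follow from \textbf{B2}--\textbf{B5} and \textbf{Bb}, with subscripts adjusted by \textbf{A2} and \textbf{A3}. Those for (E4) belong to $\C$. Thus $\LL_\C\vdash F$.
\end{proof}

\section{Ladders}

For finitary interpretations we need a model of $\Theta_F$ whose relations are $\Sigma_1$ and whose domain is the set of all numbers. In the standard model there may be none. But in a model of $\EA$ the whole universe can be exhausted by iterating one function fewer than $p$ times, for some nonstandard $p$. A finite approximation of height $p$ to a model of $\Theta_F$ is then as good as a model. We now arrange for this to follow from a single $\Sigma_1$ sentence.

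\begin{defn}[Growth theories]
A \emph{growth theory} is $\EA$ together with one true sentence of the form $\forall x\exists y\,\forall x'{\le}x\,\exists y'{\le}y\ \delta(x',y')$, with $\delta$ bounded.
\end{defn}

$\EA$ is a growth theory, and every true $\Pi_2$ sentence is provable in some growth theory.

\begin{defn}[Ladders]
Let $\Xi$ be $\forall x_1\dots x_k\exists y_1\dots y_l\,\xi$, where $\xi$ is quantifier-free in a finite relational language. A \emph{ladder of height $p$} for $\Xi$ is a finite structure with nonempty subsets $B_0\subseteq\dots\subseteq B_p$ such that, for $i<p$, every tuple from $B_i$ has witnesses for $\xi$ in $B_{i+1}$. Put $N(0)=1$ and $N(i+1)=N(i)+l\cdot N(i)^k$. The ladder is \emph{small} if its elements are numbers below $N(p)$.
\end{defn}

Whether $\Xi$ has a small ladder of height $p$ is an elementary question about $\Xi$ and $p$.

\begin{lemma}\label{ladders}
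$\EA$ proves that if $\Xi$ has a ladder of height $p$, then it has a small one. Moreover, $\Xi$ is satisfiable iff it has ladders of all heights.
\end{lemma}

\begin{proof}
Let $C_0$ consist of the least element of $B_0$. Form $C_{i+1}$ by adding to $C_i$ the least witnesses in $B_{i+1}$ for the tuples from $C_i$. This recursion is bounded by the given finite structure, so it is available in $\EA$, and $|C_i|\le N(i)$. Restrict to $C_p$ and renumber.

Choosing witnesses in the same way inside a model of $\Xi$ gives ladders of all heights. Conversely, if these exist, compactness gives a structure with an infinite chain $B_0\subseteq B_1\subseteq\cdots$ of the required kind. The union of the chain is a model of $\Xi$.
\end{proof}

Suppose $\A$ assigns a plain formula to each relation symbol of $\Theta$. We write $\Theta^\A$ for the resulting arithmetical sentence, in which quantifiers range over all numbers.

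\begin{pro}[Computable models]\label{computable}
Let $T$ be a growth theory, and let $\Theta$ be a satisfiable relational sentence without equality. There are a $\Sigma_1$ sentence $\sigma$ and an assignment $\A$ of $\Sigma_1$ formulas such that $T+\sigma$ is consistent and proves both $\Theta^\A$ and $\Pv_0(\gn\bot)$.
\end{pro}

\begin{proof}
By adding relation symbols, as in the Skolem normal form, we may assume that $\Theta$ is a $\forall\exists$ sentence.

Names are definable, so we disregard them here. $\EA$ is finitely axiomatizable \cite[Theorem V.5.6]{HP93}. Hence $T$ is axiomatized by finitely many $\Pi_1$ sentences, the totality of exponentiation, and its growth sentence. Let $\sigma$ be any sentence $\exists z\,\delta'(z)$ with $\delta'$ bounded. Introduce a relation symbol for each bounded subformula of $\sigma$ and of these axioms, and for the graph of each subterm. The axioms, $\sigma$, and the defining conditions of the new symbols can be combined into one relational sentence $\Xi_\sigma=\forall\vec x\exists\vec y\,\xi$ with equality. It is obtained from $\sigma$ by an elementary procedure, and is satisfiable iff $T+\sigma$ is consistent. When the symbols are read as the bounded formulas for which they stand,
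\begin{equation}\label{bound}
T+\sigma\vdash\forall x\exists y\,\forall\vec x{\le}x\,\exists\vec y{\le}y\ \xi .
\end{equation}
Indeed, each witness is either bounded by a polynomial or an exponential, or supplied by the growth sentence, or is a fixed witness for $\sigma$.

By the diagonal lemma, choose $\sigma$ of the above form to be provably equivalent to $\exists w\,W(w)$. Here $W(w)$ is the elementary statement that $w=\langle p,\mathfrak L,q\rangle$, where
\begin{enumerate}
\item[(i)] $\mathfrak L$ is a ladder of height $p$ for $\Theta$;
\item[(ii)] $\Xi_\sigma$ has no small ladder of height $p$;
\item[(iii)] $q$ is a derivation of $\neg\sigma$ in $T$.
\end{enumerate}
Suppose $T+\sigma$ were inconsistent. Then there would be a $q$ as in (iii), and by Lemma~\ref{ladders} a $p$ as in (ii). Since $\Theta$ is satisfiable, there would also be an $\mathfrak L$ as in (i). So $\sigma$ would be true. As $T$ is true, this is a contradiction, and $T+\sigma$ is consistent. It proves $\Pv_0(\gn{\neg\sigma})$ by (iii) and $\Pv_0(\gn\sigma)$ by (F2), hence $\Pv_0(\gn\bot)$.

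Now let $M\models T+\sigma$, and let $w=\langle p,\mathfrak L,q\rangle$ be least in $M$ with $W(w)$. Let $G(x)$ be the least $y>x$ that is a bound as in (\ref{bound}). This is a total function with a bounded graph. Put $g_0=0$ and $g_{i+1}=G(g_i)$ as far as these are defined. The relation $g_i=x$ is elementary, because the increasing sequence $g_0,\dots,g_i$ can be coded as a subset of $[0,x]$. Let $I$ be the set of those $i$ for which $g_i$ exists. It is an initial segment of $M$ closed under successor. It is also the range of the elementary function
\[
\ell(x)=\max\{i\le x: g_i\text{ exists and }g_i\le x\}.
\]
If $p\in I$, the intervals $[0,g_0]\subseteq\dots\subseteq[0,g_p]$, with the relations defined by the bounded formulas, form a ladder for $\Xi_\sigma$ coded in $M$. By Lemma~\ref{ladders} this contradicts (ii). So every element of $I$ is below $p$.

Let $B_0\subseteq\dots\subseteq B_p$ be the sets of $\mathfrak L$, and put $B=\bigcup_{i\in I}B_i$. Any tuple from $B$ of standard length lies in some $B_i$ with $i\in I$, and has witnesses in $B_{i+1}\subseteq B$. So the substructure $B$ satisfies $\Theta$. Using Cantor's pairing bijection, define
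\[
h(\langle j,x\rangle)=\begin{cases}j&\text{if }j\in B_{\ell(x)},\\ \min B_0&\text{otherwise.}\end{cases}
\]
This function is elementary in its argument and $w$, and it maps $M$ onto $B$. Let $R^\A(x_1,\dots,x_k)$ say that there is a least $w$ with $W(w)$, and that $R$ holds of $h(x_1),\dots,h(x_k)$ in its ladder. This formula is $\Sigma_1$ and does not depend on $M$. Pulling a structure back along a surjection preserves sentences without equality, so $M\models\Theta^\A$.
\end{proof}

\section{From Evidence To Proofs}

We next turn an arithmetically defined evidence structure into an interpretation. The same construction serves for both completeness theorems. We keep the notation of Section~\ref{evidence}.

\begin{pro}[Arithmetization]\label{transfer}
Suppose a plain sentence $\sigma$, an assignment $\A$ and a number $n$ satisfy
\begin{enumerate}
\item[(a)] $T+\sigma\vdash\Theta_F^\A$;
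\item[(b)] $T+\sigma\vdash\theta_s^\A(\vec z)\to\Pv_n\bigl(\gn{\sigma\wedge\theta_s^\A(\dot{\vec z})}\bigr)$ for every $s\in\Sh$.
\end{enumerate}
Then there is an $\omega$-interpretation $*$ meeting $\C$ with $T+\sigma\vdash\neg F^*$. If $\LL$ is \folp, $n=0$, and $\sigma$ and the formulas of $\A$ are $\Sigma_1$, there is a finitary one.
\end{pro}

The proof occupies the rest of this section. The object denoted by $t$ will contain derivations of the formulas in $\E(t)$, together with whatever the standard operations produce from the subterms of $t$. We must show that the second part adds no relevant formula, and that all conclusions are provably true.

Give the predicates $P$ and the terms $t\in\Tm$ distinct numbers $k_P$ and $i_t$. With an auxiliary variable $v'$ different from $v$, put
\[
P^*(x_1,\dots,x_j):=\exists v'\,\bigl(\bar k_P=\bar k_P\wedge x_1=x_1\wedge\dots\wedge x_j=x_j\wedge P^\A(x_1,\dots,x_j)\bigr).
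\]
Given a plain formula $K(i,y,u)$, define by recursion on $t\in\Tm$
\[
e_t(y,u):=K(\bar\imath_t,y,u)\vee o_t(y,u).
\]
If $t$ is a variable or constant, $o_t$ is $\bot$. Otherwise $o_t$ is the result of applying the appropriate standard operation to the $e_{t'}$ for the immediate subterms $t'$ of $t$. The level of $e_t$ is the larger of $n$ and the level of $o_t$.

Setting $t^*=e_t$ determines a translation of relevant formulas. Elements of a model of $T$ are translated by their names, and by (\ref{names}) the translation commutes with substituting them. The $e_t$ are distinct formulas, and $\fv(\varphi^*)=\fv(\varphi)$ for reduced $\varphi$. An induction therefore shows that the translation is injective on $\Rel(\D)$. The translations of $P(\vec r)$ and $\lc{t}_X\varphi$ begin with $\exists v'$ and $\exists v$ respectively. So $\varphi^*$ is an implication, or is universally quantified, only if $\varphi$ is.

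Let $\mathrm{Base}_t(u)$ be the disjunction of
\[
\sigma\wedge\bigvee_{s\in\Sh}\exists\vec z\,\bigl(R^\A_{t,s}(\vec z)\wedge u=\gn{s(\dot{\vec z})^*}\bigr)
\]
with the statement that, for some $\lc{t}A\in\C$, $u$ results from $A^*$ by substituting names for zero or more free variables. This formula depends on $K$ only through finitely many G\"odel numbers, which are computable from $\gn K$. By the diagonal lemma, choose $K$ so that
\[
T\vdash K(i,y,u)\leftrightarrow\Prf_n(y,u)\wedge\bigvee_{t\in\Tm}\bigl(i=\bar\imath_t\wedge\mathrm{Base}_t(u)\bigr).
\]
Under the hypotheses for the finitary case we can take $K$ to be $\Sigma_1$. All the $e_t$ are then $\Sigma_1$ and of level $0$.

Each $K(\bar\imath_t,y,u)$ is a pre-object, by (a), (E2) and (F1). So each $e_t$ is a pre-object, and the operation conditions hold among them. For $M\models T$ with universe $\D$, put
\begin{align*}
\mathcal B(t)&=\{\varphi\in\Rel(\D):M\models\exists y\,K(\bar\imath_t,y,\gn{\varphi^*})\},\\
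\mathcal H(t)&=\{\varphi\in\Rel(\D):M\models e_t\yl\gn{\varphi^*}\}.
\end{align*}
Every conclusion of $K(\bar\imath_t,y,u)$ in $M$ is the translation of a member of $\mathcal B(t)$.

\begin{lemma}[Closure]\label{closure}
In every model of $T$, and for every $t\in\Tm$:
\begin{enumerate}
\item each conclusion of $e_t$ that is an implication is the translation of a member of $\Rel(\D)$;
\item $\mathcal H(t)$ consists of $\mathcal B(t)$ and the members of $\Rel(\D)$ obtained by the rule of (E3) for $t$ from the sets $\mathcal H(t')$, where $t'$ is an immediate subterm of $t$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $t$. The operation conditions show that $\mathcal H(t)$ contains all the formulas listed in item 2. So we need only examine the conclusions of $o_t$.

Let $t=t_1\cdot t_2$. A conclusion $v$ comes from $e_{t_1}\yl(u\to v)$ and $e_{t_2}\yl u$. By item 1 for $t_1$, the formula $u\to v$ is $(\varphi\to\psi)^*$ for some $\varphi\to\psi\in\mathcal H(t_1)$. Hence $\varphi\in\mathcal H(t_2)$ and $v=\psi^*$. With injectivity this gives both items. The case of $+$ is immediate.

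In the other cases each conclusion begins with a quantifier, so item 1 holds. Suppose the conclusion is $\chi^*$ with $\chi\in\Rel(\D)$. If $t={!t_1}$, then $\chi^*=\chk(e_{t_1},u)$ with $e_{t_1}\yl u$. This forces $\chi=\lc{t_1}\varphi$ and $\varphi^*=u$, so $\varphi\in\mathcal H(t_1)$. If $t=\gen_x(t_1)$, then $\chi=\forall x\varphi$ with $\varphi\in\mathcal H(t_1)$. If $t=\jb(t_1)$, then $\chi=\forall x\varphi$ for some $x$, and $e_{t_1}\yl\varphi^*[\nm a/x]$ for all $a$. So $\varphi[a/x]\in\mathcal H(t_1)$ for all $a$.
\end{proof}

If $M\models T+\sigma$, then by (a) the formulas of $\A$ define an evidence structure on $\D$, with sets $\E(t)$, in which $F$ is false.

\begin{lemma}[Truth lemma]\label{truth}
If $M\models T+\sigma$, then $\mathcal H(t)=\E(t)$ for all $t\in\Tm$. A closed $\varphi\in\Rel(\D)$ is true in the evidence structure iff $M\models\varphi^*$.
\end{lemma}

\begin{proof}
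By injectivity, (E2) and (E4), we have $\mathcal B(t)\subseteq\E(t)$. By Lemma~\ref{closure}, (E3) and induction on $t$, it follows that $\mathcal H(t)\subseteq\E(t)$.

For the converse, the formulas in $\E(t)$ must actually have derivations. Let $\Lambda$ be the sentence
\[
\sigma\to\bigwedge_{t\in\Tm,\ s\in\Sh}\forall\vec z\,\bigl(R^\A_{t,s}(\vec z)\leftrightarrow e_t\yl\gn{s(\dot{\vec z})^*}\bigr).
\]
By replacement of equivalents, for each $s\in\Sh$,
\begin{equation}\label{repl}
T\vdash\Lambda\wedge\sigma\to\bigl(\theta^\A_s(\vec z)\leftrightarrow\forall\vec y\ s(\vec z)^*\bigr),
\end{equation}
where $\vec y$ lists the free variables of $s$. Suppose $M\models T+\sigma+\Pv_0(\gn\Lambda)$, and let $s(\vec a)\in\E(t)$. By (E1), $\theta_s^\A(\vec a)$ holds. By (b), $M$ contains a derivation of $\sigma\wedge\theta^\A_s(\nm{\vec a})$ of level $n$. Combining it with derivations of $\Lambda$ and of (\ref{repl}), we get a derivation of $s(\vec a)^*$ of level $n$. Thus $s(\vec a)\in\mathcal B(t)\subseteq\mathcal H(t)$, and $M\models\Lambda$.

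Since $\Lambda$ also holds when $\sigma$ fails, we have shown that $T\vdash\Pv_0(\gn\Lambda)\to\Lambda$. By L\"ob's theorem, $T\vdash\Lambda$. This is the first claim, and the second follows from (\ref{repl}).
\end{proof}

Condition (P3) has to hold in all models of $T$, including those where $\sigma$ fails. In these there is a circularity to resolve, since $\C$ may contain instances of \textbf{B1} that mention the constants being interpreted.

\begin{lemma}[Correctness]\label{correct}
If $M\models T$ and $\varphi\in\mathcal H(t)$, then the universal closure of $\varphi^*$ holds in $M$.
\end{lemma}

\begin{proof}
If $M\models\sigma$, use Lemma~\ref{truth} and (E1). Assume $M\models\neg\sigma$, so that $\mathcal B(t)$ contains only instances of the formulas $A$ with $\lc{t}A\in\C$. Following Mkrtychev, define a second translation $\dagger$. It is like $*$, except that
\[
(\lc{t}_X\varphi)^\dagger=(\lc{t}_X\varphi)^*\wedge\forall\vec y\,\varphi^\dagger,\qquad\text{where $\vec y$ lists }\fv(\varphi)\setminus X.
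\]
Up to logical equivalence, $\dagger$ commutes with substitution and is unaffected by taking reducts.

Every axiom with terms in $\Tm$ has a true $\dagger$-translation. For \textbf{A1} this follows from what was just said, and for \textbf{B1} from the second conjunct. In each remaining axiom, the first conjunct of the conclusion is obtained as in Theorem~\ref{sound}, without using (P3). The second conjunct follows from the premises by classical logic.

So the universal closure of $\varphi^\dagger$ holds for each $\varphi\in\mathcal B(t)$. By Lemma~\ref{closure} and induction on $t$, the same is true for each $\varphi\in\mathcal H(t)$. In the case of $!t$, note that $\varphi\in\mathcal H(t)$ gives both conjuncts of $(\lc{t}\varphi)^\dagger$.

It follows that for closed $\lc{t}\varphi\in\Rel(\D)$, the first conjunct of $(\lc{t}\varphi)^\dagger$ implies the second. Hence $\dagger$ and $*$ agree in truth value on all closed members of $\Rel(\D)$, and the lemma follows.
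\end{proof}

\begin{proof}[Proof of Proposition~\ref{transfer}]
The translations of relevant formulas have bounded logical depth. By Lemma~\ref{correct}, each $K(\bar\imath_t,y,u)$ therefore satisfies (P3). By Lemma~\ref{standard} and induction, each $e_t$ is a proof object.

Change the standard operations at finitely many arguments by putting $e_{t_1}\cdot e_{t_2}=e_{t_1\cdot t_2}$ when $t_1\cdot t_2\in\Tm$, and likewise for the other operations. This is well defined because the $e_t$ are distinct, and the new operations are computable and correct. Interpret variables and constants in $\Tm$ by their $e_t$, and the remaining symbols arbitrarily. We obtain an interpretation with $t^*=e_t$ for all $t\in\Tm$.

If $\lc{c}A\in\C$, then $T\vdash A^*$ by Theorem~\ref{sound} for $\LL_0$. So $T\vdash\Pv_n(\gn{A^*})$, and $T\vdash(\lc{c}A)^*$ by the choice of $K$. Thus $*$ meets $\C$. Finally, $T+\sigma\vdash\neg F^*$ by Lemma~\ref{truth}.
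\end{proof}

\section{Completeness}

\begin{theor}[Arithmetical completeness for \folp]\label{main}
Let $T$ be $\EA$ or any other growth theory, let $\C$ be a constant specification, and let $F$ be a closed reduced formula. Then $\folp_\C\vdash F$ if and only if $T\vdash F^*$ for every finitary interpretation $*$ over $T$ that meets $\C$.
\end{theor}

\begin{proof}
One direction is Theorem~\ref{sound}. Suppose $\folp_\C\nvdash F$. By Proposition~\ref{existence}, $\Theta_F$ is satisfiable. Take $\sigma$ and $\A$ from Proposition~\ref{computable}. Hypothesis (a) of Proposition~\ref{transfer} holds, and so does (b) with $n=0$, since $T+\sigma\vdash\Pv_0(\gn\bot)$. We obtain a finitary interpretation meeting $\C$ with $T+\sigma\vdash\neg F^*$. As $T+\sigma$ is consistent, $T\nvdash F^*$.
\end{proof}

A formula and its reduct have the same translation. So the theorem determines validity for all closed formulas: the valid ones are those with provable reducts. The models in which $F^*$ fails contain a derivation of $\bot$, as do the terminal models in Solovay's completeness proof for provability logic. We will see that they cannot in general be standard.

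\begin{theor}[Arithmetical completeness for \folpb]\label{omega}
Let $\C$ be a constant specification and $F$ a closed reduced formula. The following are equivalent, where $*$ ranges over the $\omega$-interpretations over $\PA$ that meet $\C$.
\begin{enumerate}
\item $\folpb_\C\vdash F$.
\item $\PA\vdash F^*$ for every $*$.
\item $F^*$ is true for every $*$.
\end{enumerate}
The same holds for \folp\ in the language without $\jb$.
\end{theor}

\begin{proof}
Item 1 implies item 2 by Theorem~\ref{sound}, and item 2 implies item 3. Suppose $F$ is unprovable, so that $\Theta_F$ is satisfiable. Let $\sigma$ be the true sentence saying that $\Theta_F$ is consistent. By the arithmetized completeness theorem of Hilbert and Bernays \cite{HB39}, there is an assignment $\A$ with $\PA+\sigma\vdash\Theta_F^\A$. Hypothesis (b) of Proposition~\ref{transfer} holds for large $n$, by (F1) and (F2). So $\PA+\sigma\vdash\neg F^*$ for some $*$, and $F^*$ is false.
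\end{proof}

The $\omega$-rule is needed here. If $T$ is true, there is no correct operation $\jb$ on finitary objects. Applied to the object that verifies the true sentences $\neg\Prf_0(\nm m,\gn\bot)$, it would give a $T$-proof of the consistency of $T$.

We can now draw the consequence for modal and intuitionistic logic. The forgetful projection is defined by $(\lc{t}_X\varphi)^\circ=\Box\forall\vec y\,\varphi^\circ$, where $\vec y$ lists $\fv(\varphi)\setminus X$. Artemov and Yavorskaya \cite{AY11} proved that the theorems of first-order \textsf{S4}, or \fosf, are exactly the projections of the formulas derivable in $\folp_0$ from finitely many formulas $\lc{c}A$ with $A$ an axiom. Call a modal sentence \emph{proof realizable} if it is $\varphi^\circ$ for some closed $\varphi$ such that, for some $\C$, we have $\EA\vdash\varphi^*$ for all finitary interpretations over $\EA$ meeting $\C$.

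\begin{coro}[Exact provability semantics]
A modal sentence is a theorem of \fosf\ iff it is proof realizable. A first-order sentence is intuitionistically provable iff its G\"odel translation is proof realizable.
\end{coro}

\begin{proof}
A theorem of \fosf\ is proof realizable by \cite{AY11} and Theorem~\ref{sound}, taking for $\C$ the reducts of the formulas $\lc{c}A$ used. Conversely, if $\varphi$ and $\C$ witness realizability, then $\folp_\C\vdash\varphi^-$ by Theorem~\ref{main}. Taking reducts changes projections only by vacuous quantifiers. So the members of $\C$ project to theorems of \fosf, and $\fosf\vdash\varphi^\circ$. The second claim follows because the G\"odel translation is faithful \cite{RS53}.
\end{proof}

\section{The Case Of $\Sigma_1$ Induction}\label{limits}

One might hope to improve Theorem~\ref{main} by using $\PA$, or truth in place of provability, or decidable proof assertions. A single formula rules out all three. The device of forcing predicates to be decidable comes from \cite{AY11}, and the rest is Tennenbaum's argument.

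\begin{theor}[Limits of completeness]
There is a closed reduced formula $F_0$ of \folp, unprovable under every constant specification, such that the following hold for every finitary interpretation $*$ over $T$.
\begin{enumerate}
\item If $T$ contains $\IS$, or $T$ is $\PRA$, then $T\vdash F_0^*$.
\item If $T$ is true, then $F_0^*$ is true.
\item If $T$ is true and $p^*\yl u$ is provably $\Delta_1$ in $T$ for each justification variable $p$, then $T\vdash F_0^*$.
\end{enumerate}
\end{theor}

\begin{proof}
For $j=0,1$, let $U_j$ be the set of indices of programs that output $j$ on their own index. These sets have Diophantine definitions, provably in $\EA$ \cite{GD82}. Take predicates for equality, zero, successor, addition and multiplication, and one more unary predicate $Z$. Let $\Theta$ say that the first is a congruence, and that the next four define total operations modulo this congruence which satisfy the usual recursion equations. Let it also say, using the Diophantine definitions, that $Z$ contains $U_0$ and is disjoint from $U_1$. Then $\Theta$ is satisfiable. With justification variables $p,q,r$, and $P$ ranging over the six predicates, put
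\[
\Gamma:=\Theta\wedge\bigwedge_P\forall\vec x\,\bigl(\lc{p}_{\{\vec x\}}P(\vec x)\vee\lc{q}_{\{\vec x\}}\neg P(\vec x)\bigr),\qquad F_0:=\neg\,\lc{r}\Gamma .
\]
Erasing $\Box$ from the forgetful projection sends theorems of $\folp_\C$ to classical validities. It sends $F_0$ to a sentence equivalent to $\neg\Theta$. So $F_0$ is unprovable.

Argue in $T+\IS$, and assume $\Gamma^*$. By \textbf{B1}, each $P^*$ and its negation are equivalent to $\Sigma_1$ formulas. By primitive recursion define $m\mapsto\hat m$, taking the least representative of zero and then the least representative of each successor. By $\Sigma_1$ induction this map preserves addition and multiplication up to the congruence, and so it preserves Diophantine statements. Hence $\{m:Z^*(\hat m)\}$ is a decidable set that contains $U_0$ and is disjoint from $U_1$. A program that outputs $1$ on this set and $0$ elsewhere gives a contradiction on its own index.

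Thus $T+\IS\vdash\neg\Gamma^*$, and so $T+\IS\vdash F_0^*$ by \textbf{B1}. The sentence $F_0^*$ is $\Pi_1$. This gives item 2, and it gives item 1 by Parsons' theorem that $\IS$ is $\Pi_2$-conservative over $\PRA$ \cite{Parsons72}. In item 3, $F_0^*$ is provably equivalent to a true $\Sigma_1$ sentence, and so is provable.
\end{proof}

So the failure of completeness in $\PA$ is not due to the strength of its $\Pi_2$ theorems, any one of which belongs to some growth theory. What the counterexample uses is the ability to iterate an arbitrary total computable function.

\section{Future Work}

Our countermodels use only finitely many terms and shapes. It would be good to allow infinite constant specifications, as Kuznets and Studer \cite{KS16} do for \lp, and to find a single interpretation that refutes all unprovable formulas. Exponentiation is used both for the partial truth definitions and for coding ladders, and we do not know whether Theorem~\ref{main} holds in bounded arithmetic.

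The other logic studied in \cite{FS18} is first-order \textsf{JT45}. Its negative introspection operation can be interpreted on $\omega$-proofs, by (F2). However, it is not monotone in its argument, and its conclusions are implications, so Lemmas~\ref{closure}--\ref{correct} would need new proofs.

\begin{thebibliography}{99}
\bibitem{Artemov01} S. Artemov. Explicit provability and constructive semantics. \emph{Bulletin of Symbolic Logic} 7 (2001), 1--36.
\bibitem{AY01} S. Artemov and T. Yavorskaya. On first order logic of proofs. \emph{Moscow Mathematical Journal} 1 (2001), 475--490.
\bibitem{AY11} S. Artemov and T. Yavorskaya (Sidon). First-order logic of proofs. Technical Report TR-2011005, City University of New York, 2011.
\bibitem{Boolos93} G. Boolos. \emph{The Logic of Provability}. Cambridge University Press, 1993.
\bibitem{Fitting14} M. Fitting. Possible world semantics for first-order logic of proofs. \emph{Annals of Pure and Applied Logic} 165 (2014), 225--240.
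\bibitem{FS18} M. Fitting and F. Salvatore. First-order justification logic with constant domain semantics. arXiv:1808.09875, 2018.
\bibitem{GD82} H. Gaifman and C. Dimitracopoulos. Fragments of Peano's arithmetic and the MRDP theorem. In \emph{Logic and Algorithmic}, L'Enseignement Math\'ematique, 1982.
\bibitem{Ghari16} M. Ghari. Tableaux for first order logic of proofs. arXiv:1604.07021, 2016.
\bibitem{HP93} P. H\'ajek and P. Pudl\'ak. \emph{Metamathematics of First-Order Arithmetic}. Springer, 1993.
\bibitem{HB39} D. Hilbert and P. Bernays. \emph{Grundlagen der Mathematik II}. Springer, 1939.
\bibitem{IK19} S. Iwata and T. Kurahashi. On arithmetical completeness of the logic of proofs. \emph{Annals of Pure and Applied Logic} 170 (2019).
\bibitem{KS16} R. Kuznets and T. Studer. Weak arithmetical interpretations for the Logic of Proofs. \emph{Logic Journal of the IGPL} 24 (2016).
\bibitem{Mkrtychev97} A. Mkrtychev. Models for the logic of proofs. In \emph{Logical Foundations of Computer Science}, LNCS 1234, Springer, 1997.
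\bibitem{Parsons72} C. Parsons. On $n$-quantifier induction. \emph{Journal of Symbolic Logic} 37 (1972), 466--482.
\bibitem{Quinsey} J. E. Quinsey. \emph{Some Problems in Logic: Applications of Kripke's Notion of Fulfilment}. Thesis, Oxford, 1980; arXiv:1904.10540.
\bibitem{RS53} H. Rasiowa and R. Sikorski. Algebraic treatment of the notion of satisfiability. \emph{Fundamenta Mathematicae} 40 (1953), 62--95.
\bibitem{Vardanyan86} V. A. Vardanyan. Arithmetic complexity of predicate logics of provability and their fragments. \emph{Soviet Mathematics Doklady} 33 (1986), 569--572.
\bibitem{VdJ06} A. Visser and M. de Jonge. No escape from Vardanyan's theorem. \emph{Archive for Mathematical Logic} 45 (2006), 539--554.
\bibitem{YP25} T. Yavorskaya and E. Popova. On semantics of first-order justification logic with binding modalities. arXiv:2512.07994, 2025.
\bibitem{Yavorsky00} R. Yavorsky. On the logic of the standard proof predicate. In \emph{Computer Science Logic}, LNCS 1862, Springer, 2000.
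\end{thebibliography}

\end{document}
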